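\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gd}{glDim}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\defl}{def}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{The simple modules and the Cartan matrix of the complex double Burnside algebra via the EI-category of epimorphisms between finite groups}
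\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Jordan--H\"older factors of every standard biset functor over the complex numbers. Their multiplicities are given by a branching rule for ordinary characters of automorphism groups. This yields the dimension of every evaluation of every simple biset functor, and hence the simple modules and the Cartan matrix of the complex double Burnside algebra of an arbitrary finite group. The proof uses the EI-category of epimorphisms between finite groups, together with Jucys--Murphy elements attached to minimal normal subgroups. We also characterize the double Burnside algebras of finite global dimension.
\end{abstract}

\section{Introduction}

Let $X$ be a finite group. The double Burnside algebra $B(X,X)$ is the complex algebra spanned by the finite $(X,X)$-bisets. It acts on every construction that admits restriction, induction, inflation and deflation. In contrast with $\C X$, it is semisimple only when $X$ is cyclic \cite{BoucBook}, so one would like to know its simple modules, its Cartan matrix and its global dimension. Bouc \cite{Bouc96} classified the simple biset functors. They are denoted $S_{H,V}$, where $H$ is a finite group and $V$ is an irreducible representation of $\Out(H)$, and the simple $B(X,X)$-modules are the non-zero evaluations $S_{H,V}(X)$. Finding the dimension of $S_{H,V}(X)$, or just deciding whether it is zero, is a basic open problem of the subject (see \cite{BST1,BST2,Rog2}). This dimension is known to be the rank of a bilinear form \cite{Bouc96,BST1}, but as far as we know the rank has been found only in special cases. The main ones are due to Bouc: $H$ is a $B$-group and $V$ is trivial \cite{Bouc96}, $H$ is cyclic and $V$ is a primitive character \cite[Chapter 7]{BoucBook}, and $H$ is a $p$-group and $V$ is trivial \cite{BoucSimple}. Webb \cite{Webb} proved that complex biset functors form a highest weight category, with standard objects $\Delta_{H,V}$ of known dimensions. So both the dimension problem and the Cartan matrix come down to the multiplicity of $S_{G,U}$ in $\Delta_{H,V}$. The goal of this paper is to find this multiplicity for all $H$, $V$, $G$ and $U$.

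Our starting point is Stein's work \cite{Stein} on the monoid of partial functions. He passes to an EI-category of epimorphisms and reads Jordan--H\"older multiplicities off the permutation bimodules of epimorphisms, using their orbits and branching rules. This exhibits a family of short projective modules, to which he applies dimension shifting. We follow the same plan with groups in place of sets. The new difficulty is that deflations go in the direction opposite to inflations, so only a part of each bimodule is counted. We show that this part is governed by the socle of $G$ and is cut out by a condition on central characters. For $H=1$ the condition says that $G$ is a $B$-group. For elementary abelian groups it has the same form as Martin's rule for the partition algebra \cite{Martin}. The analogy with partition algebras, which guided us, comes from Knop's tensor envelopes \cite{Knop}. Our use of Jucys--Murphy elements is modeled on \cite{OV,CR}, and the idempotent that removes the Frattini subgroup appears in \cite{BoucIdem}.

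In Section~\ref{sec:EI} we express standard functors in terms of epimorphisms. In Section~\ref{sec:socle} we prove that the multiplicity of $S_{G,U}$ is detected by deflations along subgroups of $\Soc(G)$. Section~\ref{sec:branching} develops the branching rule. In Section~\ref{sec:Cartan} we obtain the multiplicities (Theorem~\ref{thm:main}), and from them the dimensions and the Cartan matrix. In Section~\ref{sec:gldim} we show that $\gd B(X,X)=2n-2$ if $X$ is elementary abelian of rank $n\geq1$, and we characterize the groups for which the global dimension is finite. Rognerud \cite{Rog1} proved that it is finite for abelian groups and infinite for $A_5$. We will see that it can be infinite even for $p$-groups.

\section{Preliminaries}

All groups are finite, all representations are complex and finite dimensional, and maps are composed from right to left. Representations of groups are given invariant inner products.

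\subsection{Biset functors}

Our reference is \cite{BoucBook}. Let $B(K,G)$ be the complexified Grothendieck group of finite $(K,G)$-bisets. It is the space of morphisms from $G$ to $K$ in the biset category, and a \emph{biset functor} is a linear functor from this category to vector spaces. A homomorphism $f:G\to K$ gives morphisms $f_*\in B(K,G)$ and $f^*\in B(G,K)$. Every transitive biset has the form $i_*\phi^*\psi_*j^*$, where $i,j$ are inclusions of subgroups and $\phi,\psi$ are epimorphisms. For $f:Y\to K$ and $g:Y\to G$, the biset $f_*g^*$ is transitive with stabilizer $(f,g)(Y)$, and it factors through the group $g(Y)/g(\ker f)$.

Let $\Delta_H$ be the quotient of $B(-,H)$ by the span of the morphisms that factor through groups of order less than $|H|$. The space $\Delta_H(X)$ has a basis consisting of the bisets $i_*\phi^*$, where $i:Y\to X$ is an inclusion and $\phi:Y\to H$ is onto, taken up to conjugation by $X\times H$. For an irreducible $\Out(H)$-module $V$, the \emph{standard functor} is $\Delta_{H,V}=\Delta_H\otimes_{\Out(H)}V$. Thus
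\begin{equation}\label{eq:dimstandard}
\dim\Delta_{H,V}(X)=\sum_{(Y,M)}\dim V^{N_X(Y)\cap N_X(M)},
\end{equation}
where the sum is over the $X$-classes of pairs $M\trianglelefteq Y\leq X$ with $Y/M\cong H$. The functor $\Delta_{H,V}$ has a unique simple quotient $S_{H,V}$, and these are all the simple functors. We have $S_{H,V}(H)=V$.

If we restrict to a finite set of groups closed under subquotients, biset functors become modules over a finite dimensional algebra $A$. We write
\[
d(H,V;G,U)=[\Delta_{H,V}:S_{G,U}].
\]
This is the multiplicity of the simple $B(G,G)$-module $U$ in $\Delta_{H,V}(G)$, so it does not depend on the set of groups. Webb \cite{Webb} proved that $A$ is quasi-hereditary with standard modules $\Delta_{H,V}$. Passing to opposite bisets and conjugate dual spaces is a duality that fixes the simple modules. Hence the projective cover of $S_{G,U}$ has a filtration by standard modules in which $\Delta_{H,V}$ occurs $d(H,V;G,U)$ times.

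If the set consists of the subquotients of $X$, then $B(X,X)=eAe$ for an idempotent $e$. So the simple $B(X,X)$-modules are the non-zero $S_{G,U}(X)$, and the Cartan matrix of $B(X,X)$ is the corresponding submatrix of the Cartan matrix of $A$.

\subsection{Minimal normal subgroups}

We write $\Phi(K)$ for the Frattini subgroup of $K$ and $\mu$ for the M\"obius function of its subgroup lattice. Recall that $\Phi(K)$ is nilpotent and has no proper supplement. An abelian normal subgroup that meets $\Phi(K)$ trivially has a complement (Gasch\"utz, see \cite[Chapter A]{DH}). If $\mu(Y,K)\neq0$, then $Y$ is an intersection of maximal subgroups \cite{Hall}, so $Y\geq\Phi(K)$. For $N\trianglelefteq K$, Bouc's deflation number is
\[
m_{K,N}=\sum_{YN=K}\frac{\mu(Y,K)}{|K:Y|}.
\]

A \emph{marked group} is a group $K$ together with a normal subgroup $\Sigma_K\leq\Soc(K)$. An \emph{atom} is a minimal normal subgroup of $K$ contained in $\Sigma_K$. If $D\leq\Sigma_K$ is normal in $K$, then $D$ is a direct product of atoms, and we mark $K/D$ by $\Sigma_K/D$. The group denoted $G$ will always be marked by $\Sigma=\Soc(G)$.

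We call such a subgroup $D$ \emph{$\Phi$-free} if $D\cap\Phi(K)=1$. Equivalently, the product $Z(D)$ of its abelian atoms has a complement in $K$. This complement contains all the non-abelian atoms. Therefore, if $D$ is $\Phi$-free and $D'\leq D$ is normal in $K$, then $D/D'$ is $\Phi$-free in $K/D'$.

Every atom $L$ carries an outer action $K/\Sigma_K\to\Out(L)$. An isomorphism of atoms is \emph{compatible} if it intertwines the outer actions. Two atoms have the same \emph{type} if there is a compatible isomorphism between them. Since $K/\Sigma_K$ does not change when we pass to $K/D$, we can also compare atoms of different quotients. We denote by $\ell_\omega(D)$ the number of factors of type $\omega$ in a decomposition of $D$ as a direct product of atoms.

Finally, let $A_D$ be the group of automorphisms $\alpha$ of $K$ with $\alpha(g)\in Dg$ for all $g$, and let $\epsilon_D$ be its averaging idempotent. Put $\Gamma_K=A_{\Sigma_K}$. This group preserves the type of every atom.

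\section{\label{sec:EI}Standard functors and the category of epimorphisms}

\begin{defn}
Let $\E$ be the category of finite groups in which $\E(G,H)$ is the set of epimorphisms $G\to H$ modulo inner automorphisms of $H$.
\end{defn}

Every endomorphism in $\E$ is invertible, so $\E$ is an EI-category with automorphism groups $\Out(G)$. We use the same letter for an epimorphism and its class, and we declare $\E(G,H)$ to be an orthonormal basis of $\C\E(G,H)$.

Let $i_Y:Y\to G$ denote the inclusion of a subgroup and put
\[
e_G=\sum_{Y\leq G}\frac{\mu(Y,G)}{|G:Y|}\,(i_Y)_*i_Y^*\in B(G,G).
\]
This is the image of the primitive idempotent of the Burnside algebra indexed by $G$ (see \cite[Section 2.5]{BoucBook}). It is an idempotent, it commutes with automorphisms, and $e_G(i_Y)_*=0$ and $i_Y^*e_G=0$ for $Y<G$. For an epimorphism $\pi:G\to K$ define
\[
\infl_\pi=e_G\pi^*=e_G\pi^*e_K,\qquad\defl_\pi=\pi_*e_G=e_K\pi_*e_G.
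\]
The two expressions for $\infl_\pi$ agree because induction from $Y<K$ followed by inflation factors through induction from $\pi^{-1}(Y)<G$. The case of $\defl_\pi$ follows by taking opposite bisets. In particular, both constructions respect composition.

\begin{lem}\label{lem:basis}
We can identify $e_G\Delta_H(G)$ with $\C\E(G,H)$ so that $\infl_\pi\phi=\phi\pi$, and $\alpha\in\Aut(G)$ acts by $\phi\mapsto\phi\alpha^{-1}$.
\end{lem}
\begin{proof}
The image of $1-e_G$ on $\Delta_H(G)$ is spanned by the basis elements $(i_Y)_*\phi^*$ with $Y<G$. So the elements $e_G\phi^*$ with $\phi\in\E(G,H)$ form a basis of $e_G\Delta_H(G)$. The formulas follow from $\pi^*\phi^*=(\phi\pi)^*$ and $\alpha_*=(\alpha^{-1})^*$.
\end{proof}

For $N\trianglelefteq G$ with projection $\pi:G\to G/N$, we write $\infl_N$ and $\defl_N$ for $\infl_\pi$ and $\defl_\pi$, and we put $b_N=\infl_N\defl_N$. Note that $\infl_N$ identifies $\C\E(G/N,H)$ with the span of the epimorphisms that kill $N$. We denote by $\rho_N$ the orthogonal projection of $\C\E(G,H)$ onto this span.

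\begin{lem}\label{lem:deflation}
For $\phi\in\E(G,H)$ we have
\[
b_N\phi=\sum_Y\frac{\mu(Y,G)}{|G:Y|}\,\phi_{Y,N}.
\]
Here $Y$ runs over the subgroups such that $YN=G$, $\phi(Y)=H$ and $\phi(Y\cap N)=1$, and $\phi_{Y,N}$ is the epimorphism that agrees with $\phi$ on $Y$ and kills $N$.
\end{lem}
\begin{proof}
Expand $e_G$ in $e_{G/N}\pi_*e_G\phi^*$. The term of $Y$ is a multiple of $e_{G/N}(\pi|_Y)_*(\phi|_Y)^*$, which is zero unless $YN=G$. It factors through $\phi(Y)/\phi(Y\cap N)$, so it vanishes in $\Delta_H$ unless the other two conditions hold. If all three hold, the biset is $\psi^*$, where $\psi\pi=\phi_{Y,N}$.
\end{proof}

Write $\C\E(G,H)=E_0\oplus E_1$, where $E_1$ is spanned by the epimorphisms with $\ker\phi\cap\Phi(G)=1$ and $E_0$ is spanned by the others.

\begin{cor}\label{cor:Frattini}
Every $b_N$ preserves $E_0$ and $E_1$. If $N\leq\Phi(G)$, then $b_N$ acts as $\rho_N$. Hence the product $f=\prod(e_G-b_N)$ over the atoms $N\leq\Phi(G)$ acts as the projection onto $E_1$.
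\end{cor}
\begin{proof}
If $\mu(Y,G)\neq0$, then $\phi_{Y,N}$ agrees with $\phi$ on $\Phi(G)\leq Y$. If $N\leq\Phi(G)$, then $YN=G$ forces $Y=G$.
\end{proof}

\section{\label{sec:socle}Reduction to the socle}

Fix $G$ and an irreducible $\Out(G)$-module $U$. Let $\Lambda$ be the subalgebra of $e_GB(G,G)e_G$ generated by the elements $\alpha_*e_G$ for $\alpha\in\Aut(G)$ and the elements $b_N$ for normal subgroups $1\neq N\leq\Sigma$. Let $\mathfrak a$ be the ideal of $\Lambda$ generated by these $b_N$. Then $U=e_GS_{G,U}(G)$ is a simple $\Lambda$-module annihilated by $\mathfrak a$. In this section we show that restricting to $\Lambda$ creates no new copies of $U$. We need a fact about groups.

\begin{lem}\label{lem:height}
Let $|H|<|G|$. There exist a normal subgroup $\Sigma'\leq\Sigma$ of $G$ and an integer $n>1$ such that $|M\cap\Sigma'|=n$ whenever $M\trianglelefteq G$, $G/M\cong H$ and $M\cap\Phi(G)=1$.
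\end{lem}
\begin{proof}
We may assume that such an $M$ exists. For a chief factor $W$ of $G$, let $\Out_G(W)$ be the image of $G$ in $\Out(W)$ and put $h(W)=|W|\,|\Out_G(W)|$. If $W$ is a chief factor of a quotient $Q$ of $G$, then $h(W)$ can be computed in $Q$, and $h(W)\leq|Q|$. By the Jordan--H\"older theorem, the multiset of pairs $(h(W),|W|)$ for the chief factors below $M$ is the multiset for $G$ minus the multiset for $H$. So it does not depend on $M$. Let $h$ be the largest value of $h(W)$ in it, and let $n$ be the product of the orders of the factors with this value. Let $\Sigma'$ be the product of all atoms $L$ of $G$ with $h(L)=h$. Put $D=M\cap\Sigma$. It suffices to show that $h(W)<h$ for every chief factor $W$ between $D$ and $M$.

Let $Y$ be a complement of $Z(D)$ in $G$. The group $C_M(D)\cap Y$ is normalized by $Y$ and centralized by $Z(D)$, so it is normal in $G$. It lies in $M$ and meets $D$ trivially, so it contains no atom and is trivial. Hence $C_M(D)=Z(D)$. Write $D=L_1\times\cdots\times L_r$ as a product of atoms. The kernel of $G\to\prod_i\Out_G(L_i)$ is $DC_G(D)$, which meets $M$ in $D$. Therefore $W$ is $G$-isomorphic to a chief factor of some $\Out_G(L_i)$, and
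\[
h(W)\leq|\Out_G(L_i)|<h(L_i)\leq h.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:invertible}
If $|H|<|G|$, then some element of $\mathfrak a$ acts invertibly on $e_GS_{H,V}(G)$.
\end{lem}
\begin{proof}
Take $\Sigma'$ and $n$ as in Lemma~\ref{lem:height}, and write $N_\phi=\ker\phi\cap\Sigma'$. Let $\mathcal N$ be the set of normal subgroups of $G$ of order $n$ contained in $\Sigma'$. Put
\[
b=\sum_{N\in\mathcal N}b_N,\qquad x=e_G-f+bf\in\mathfrak a.
\]
Then $x$ acts as the identity on $E_0$ and as $b$ on $E_1$. An epimorphism $\psi\in E_1$ kills exactly one member of $\mathcal N$, namely $N_\psi$. So for $\phi\in E_1$, Lemma~\ref{lem:deflation} gives $b\phi=\sum_\psi a(\psi,\phi)\psi$. Here $\psi$ runs over the actual epimorphisms whose class is in $E_1$, and
\[
a(\psi,\phi)=\sum_{\psi|_Y=\phi|_Y,\ YN_\psi=G}\frac{\mu(Y,G)}{|G:Y|}.
\]
If $\psi|_Y=\phi|_Y$, then $Y\cap N_\psi=Y\cap N_\phi$, so $|YN_\psi|=|YN_\phi|$. Thus $a$ is symmetric. It is also invariant under inner automorphisms of $H$ acting on both arguments. It follows that $x$ has a real symmetric matrix on $\C\E(G,H)$, so it is diagonalizable.

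Suppose that $xv=0$. Then $v\in E_1$ and $bv=0$. The vectors $b_Nv$ for $N\in\mathcal N$ have disjoint supports, so $\defl_Nv=0$ for all $N\in\mathcal N$. The same holds for every atom $N\leq\Phi(G)$. Each epimorphism $\psi:G\to H$ kills a subgroup of one of these two kinds, so $\psi_*v=0$. Any other transitive $(H,G)$-biset either begins with restriction to a proper subgroup or factors through a group smaller than $H$. Hence $B(H,G)v=0$.

Choose an epimorphism $\Delta_H\to S_{H,V}$. The image of $v$ generates a subfunctor that vanishes at $H$, so this image is zero. Thus $e_GS_{H,V}(G)$ is a quotient of $\C\E(G,H)/\ker x$, on which $x$ is invertible.
\end{proof}

\begin{cor}\label{cor:socle}
The number $d(H,V;G,U)$ is the multiplicity of $U$ as a Jordan--H\"older factor of the $\Lambda$-module $\C\E(G,H)\otimes_{\Out(H)}V$.
\end{cor}
\begin{proof}
Restrict $\Delta_{H,V}$ to the groups of order at most $|G|$ and apply the exact functor $F\mapsto e_GF(G)$ to a composition series. A factor $S_{G,U'}$ gives $U'$, and a factor indexed by another group of order $|G|$ gives $0$. By Lemma~\ref{lem:invertible}, the remaining factors give no copy of $U$.
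\end{proof}

\section{\label{sec:branching}A branching rule for automorphism groups}

Let $K$ be a marked group and let $\omega$ be a type. We first define an element $c_K=c_K^\omega\in\C\Gamma_K$. It will play the role that the sum of all transpositions plays for the symmetric group.

Suppose that $\omega$ is non-abelian, and put $q=1$. Let $L\neq L'$ be atoms of type $\omega$. Using conjugation, we identify $K$ with the group of triples $(g,\alpha,\alpha')$ in $K/LL'\times\Aut(L)\times\Aut(L')$ such that $\alpha$ and $\alpha'$ lift the outer actions of $g$. A compatible isomorphism $\theta:L\to L'$ defines an involution
\[
\tau_\theta\in A_{LL'},\qquad\tau_\theta(g,\alpha,\alpha')=(g,\theta^{-1}\alpha'\theta,\theta\alpha\theta^{-1}).
\]
It exchanges $L$ and $L'$, and it fixes the other atoms pointwise. Its fixed subgroup is a complement of both $L$ and $L'$. The number $a_\omega$ of compatible isomorphisms depends only on $\omega$. We put
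\[
t_{L,L'}=\frac1{a_\omega}\sum_\theta\tau_\theta,\qquad c_K=\sum_{\{L,L'\}}t_{L,L'}.
\]

Now suppose that $\omega$ is abelian. It is given by a simple $K/\Sigma_K$-module $W$, and $\End(W)$ is a finite field $\mathbb F_q$. A cocycle $z\in Z^1(K,W)$ restricts to an equivariant homomorphism on $\Sigma_K$. For an equivariant homomorphism $\iota:W\to\Sigma_K$ we therefore have $z\iota\in\mathbb F_q$, and we define
\[
\tau_{\iota,z}(g)=\iota(z(g))\,g.
\]
If the image of $\iota$ is the atom $L$, then $z\mapsto\tau_{\iota,z}$ is a bijection onto the endomorphisms of $K$ that induce the identity on $K/L$. Those with $z\iota\neq-1$ form $A_L$. Those with $z\iota=-1$ are the projections onto the complements of $L$, the complement being $z^{-1}(0)$. We put
\[
c_K=\frac{q}{(q-1)|Z^1(K,W)|}\sum_{L\text{ of type }\omega}\ \sum_{\alpha\in A_L}\alpha.
\]
If $L$ is $\Phi$-free, then the linear map $z\mapsto z\iota$ is onto, with kernel $Z^1(K/L,W)$. In this case $L$ has $|Z^1(K,W)|/q$ complements, and it contributes exactly $\epsilon_L$ to $c_K$.

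In both cases $c_K$ is central in $\C\Gamma_K$. It has real coefficients and is invariant under inversion, so it is self-adjoint.

\begin{lem}\label{lem:descent}
Let $N$ be a $\Phi$-free atom. The stabilizer of $N$ in $\Gamma_K$ maps onto $\Gamma_{K/N}$ with kernel $A_N$. Moreover:
\begin{enumerate}
\item If $N$ is not of type $\omega$, then the terms of $c_K$ fix $N$, and $c_K$ maps to $c_{K/N}$.
\item If $N$ is of non-abelian type $\omega$, then the sum of the $t_{L,L'}$ with $L,L'\neq N$ maps to $c_{K/N}$.
\item If $N$ is of abelian type $\omega$, then each term of $c_{K/N}$ is the image of exactly $q$ terms $(L,\alpha)$ of $c_K$ such that $L\neq N$ and $\alpha$ fixes $N$ pointwise. Its coefficient is $q$ times theirs.
\end{enumerate}
\end{lem}
\begin{proof}
If $N$ is abelian, then $K\cong N\rtimes K/N$. Otherwise $K$ is the fiber product of $\Aut(N)$ and $K/N$ over $\Out(N)$. The outer action on $N$ factors through $K/\Sigma_K$, so in both cases an element of $\Gamma_{K/N}$ extends by the identity on the first coordinate.

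In (1) and (2), the atoms involved correspond bijectively to the atoms of type $\omega$ in $K/N$. If $\omega$ is abelian in (1), every cocycle vanishes on $N$, so $Z^1(K,W)=Z^1(K/N,W)$. In (3), an atom of type $\omega$ in $K/N$ is the image of $q$ atoms of $K$. Also, $\tau_{\iota,z}$ fixes $N$ pointwise precisely when $z\in Z^1(K/N,W)$, and this subgroup has index $q$.
\end{proof}

We lift elements of $\C\Gamma_{K/N}$ to $\C\Gamma_K$ by averaging over preimages.

\begin{defn}
For a $\Phi$-free atom $N$ of type $\omega$, the \emph{Jucys--Murphy element} is
\[
J_N=\epsilon_Nc^\omega_K-c^\omega_{K/N}\in\C\Gamma_K.
\]
For a $\Gamma_K$-module $U$ and a real number $y$, let $R_{N,y}U$ be the $y$-eigenspace of $J_N$ on $U^{A_N}$.
\end{defn}

The element $J_N$ is self-adjoint, and $R_{N,y}U$ is a $\Gamma_{K/N}$-module. It is determined by characters. Indeed, the orthogonal projection onto it is $\sum e_\chi e_{\chi'}$, where $e_\chi$ and $e_{\chi'}$ are the central idempotents of the irreducible characters $\chi$ of $\Gamma_K$ and $\chi'$ of $\Gamma_{K/N}$ such that
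\begin{equation}\label{eq:content}
\frac{\chi(c_K)}{\chi(1)}-\frac{\chi'(c_{K/N})}{\chi'(1)}=y.
\end{equation}

Next we compare two consecutive steps. Let $D$ be a $\Phi$-free product of two atoms of type $\omega$, and let $N<D$ be an atom. The group $A_D$ permutes the $q+1$ atoms in $D$ transitively. The stabilizer $Q$ of $N$ in $A_D$ is the preimage of $A_{D/N}$, so both $J_N$ and $J_{D/N}$ act on $U^Q$. So does $T=(q+1)\epsilon_D-1$. This operator is self-adjoint, its eigenvalues lie in $\{q,-1\}$, and its $q$-eigenspace is $U^{A_D}$.

\begin{lem}\label{lem:Hecke}
On $U^Q$ we have $TJ_{D/N}T=qJ_N$ if $\omega$ is abelian, and $TJ_{D/N}T+T=J_N$ otherwise.
\end{lem}
\begin{proof}
Let $\omega$ be non-abelian and write $D=N\times L$. By Lemma~\ref{lem:descent}, on $U^Q$ we have
\[
J_N=\sum_{L'\neq N}t_{N,L'},\qquad J_{D/N}=\sum_{L'\neq N,L}t_{L,L'}.
\]
Every involution $\tau_\theta$ exchanging $N$ and $L$ acts on $U^Q$ as $T$, and it conjugates $t_{L,L'}$ to $t_{N,L'}$. This gives the formula.

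Let $\omega$ be abelian. A term $\tau_{\iota,z}$ of $c_K$ with $\iota(W)\not\leq D$ has fixed subgroup $\ker(z|_D)$ in $D$. Let $\Theta$ be the part of $c_K$ formed by such terms with $\ker(z|_D)=D$. For an atom $L<D$, let $\Theta_L$ be the part formed by such terms with $\ker(z|_D)=L$. By Lemma~\ref{lem:descent}(3), on $U^Q$ we have
\[
c_K=\sum_{L<D}(\epsilon_L+\Theta_L)+\Theta,\qquad c_{K/N}=1+\Theta_N+\Theta,\qquad c_{K/D}=\Theta.
\]
Take $u\in U^Q$ and write $u_L=gu$, where $g\in A_D$ sends $N$ to $L$. Then $Tu=\sum_{L\neq N}u_L$. The group $A_L$ is transitive on the $q$ atoms of $D$ other than $L$, so $\epsilon_Lu=(u+Tu-u_L)/q$ for $L\neq N$. Since $T^2=q+(q-1)T$, we obtain
\[
J_{D/N}=1+\Theta_N,\qquad J_N=q^{-1}T^2+\sum_{L\neq N}\Theta_L.
\]

We claim that $\Theta_Nu_L$ does not depend on $L\neq N$. Fix $z$ with $\ker(z|_D)=N$. For an equivariant $\nu:W\to N$ we have $\tau_{\iota,z}\tau_{\nu,z}=\tau_{\iota+\nu,z}$. So the sum of the $\tau_{\iota,z}$ over all $\iota$ with $\iota(W)\not\leq D$ and $z\iota\neq-1$ is invariant under right multiplication by $\tau_{\nu,z}\in A_D$. These transvections are transitive on the atoms of $D$ other than $N$. Summing over $z$ proves the claim.

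Now let $g\in A_D$ send $N$ to $L\neq N$. Since $g\Theta_Ng^{-1}=\Theta_L$, the claim gives
\[
g\Theta_NTu=q\,g\Theta_Ng^{-1}u=q\Theta_Lu.
\]
Hence $T\Theta_NT=q\sum_{L\neq N}\Theta_L$ on $U^Q$, and the formula follows.
\end{proof}

We return to the group $G$. For every type $\omega$ of its atoms and every integer $j$, put
\begin{equation}\label{eq:critical}
y_\omega(j)=\begin{cases}
q^j\,|W|/|Z^1(G,W)| & \text{if $\omega$ is abelian,}\\
j-1+m_{G,N}|N|/a_\omega & \text{otherwise.}
\end{cases}
\end{equation}
In the second case $N$ is any atom of type $\omega$; the involutions $\tau_\theta$ show that the choice does not matter. We keep these same numbers when we pass to quotients of $G$.

\begin{defn}
Let $K$ be a quotient of $G$ by a $\Phi$-free subgroup, let $D$ be $\Phi$-free in $K$, and let $U$ be a $\Gamma_K$-module. For an atom $L\leq D$ of type $\omega$, write $y(L,D)=y_\omega(\ell_\omega(D))$. The \emph{critical part} of $U$ at $D$ is
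\[
U[D]=\{u\in U^{A_D}\mid J_Lu=y(L,D)u\text{ for every atom }L\leq D\}.
\]
\end{defn}

In particular $U[1]=U$. The critical part can be computed one atom at a time.

\begin{prop}[Branching rule]\label{prop:branching}
For every atom $N\leq D$ we have
\[
U[D]=(R_{N,y(N,D)}U)[D/N].
\]
\end{prop}
\begin{proof}
Both sides lie in $R_{N,y(N,D)}U$, so take $u$ in this space. Let $L\neq N$ be an atom in $D$. Put $D'=NL$ and $y'=y(D'/N,D/N)$. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is fixed by $A_{D'}$ and $J_Lu=y(L,D)u$;
\item[(b)] $u$ is fixed by $A_{D'/N}$ and $J_{D'/N}u=y'u$.
\end{enumerate}

Suppose that $L$ and $N$ have different types. As $K$ is the fiber product of $K/N$ and $K/L$ over $K/D'$, we have $A_{D'}=A_N\times A_L$, and $A_L$ maps onto $A_{D'/N}$. By Lemma~\ref{lem:descent}(1), $J_L$ and $J_{D'/N}$ agree on $U^{A_{D'}}$. Since $y'=y(L,D)$, the claim holds.

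Suppose that they have the same type. Then $y(N,D)=y(L,D)$ equals $qy'\neq0$ in the abelian case and $y'+1$ otherwise. Some element of $A_{D'}$ conjugates $J_N$ to $J_L$, so (a) says only that $u$ is fixed by $A_{D'}$. We apply Lemma~\ref{lem:Hecke} to $D'$. If (a) holds, then $Tu=qu$, and the lemma gives (b). Conversely, assume (b). In the abelian case the lemma gives $J_{D'/N}Tu=q^2y'T^{-1}u$. Pairing with $u$, we get
\[
\langle(T-q^2T^{-1})u,u\rangle=0.
\]
This operator is $0$ on the $q$-eigenspace of $T$ and $q^2-1>0$ on the other eigenspace, so $Tu=qu$. In the non-abelian case $J_{D'/N}Tu+u=(y'+1)Tu$. This gives $\langle Tu,u\rangle=\langle u,u\rangle$, so $Tu=u$. The claim is proved.

Every atom of $D/N$ has the form $NL/N$, and the preimage of $A_{D/N}$ is the stabilizer of $N$ in $A_D$. So the claim gives the inclusion from left to right. If $u$ belongs to the right hand side, the claim gives all the required eigenvalues. Moreover, the stabilizer of $u$ in $A_D$ contains the stabilizer of $N$, and it is transitive on the atoms in $D$ of the type of $N$. Hence it is all of $A_D$.
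\end{proof}

\begin{rem}\label{rem:idempotent}
Choose a chief series $1=D_0<\cdots<D_r=D$ of $G$ below $D$. By Proposition~\ref{prop:branching}, $U[D]$ is obtained by branching through the groups $\Gamma_{G/D_i}$. At step $i$ we keep the constituents that satisfy \eqref{eq:content} with $y=y(D_i/D_{i-1},D/D_{i-1})$. The product of the $r$ lifted sums of central idempotents is an element $\eta_D\in\C\Gamma_G$, which projects every $U$ orthogonally onto $U[D]$.
\end{rem}

\section{\label{sec:Cartan}The Cartan matrix}

In this section we compute the multiplicity in Corollary~\ref{cor:socle}. Define the \emph{degree} of $\phi\in\E(G,H)$ to be $|\phi(\Sigma)|$. If $N\leq\Sigma$ and $YN=G$, then $\phi_{Y,N}(\Sigma)=\phi(Y\cap\Sigma)$. So $b_N$ does not raise the degree, and the degree defines a filtration of the $\Lambda$-module $\C\E(G,H)$. Let $\overline E$ be the associated graded module. It has the same basis and the same actions of $\Out(G)$ and $\Out(H)$, while $b_N$ acts by its degree preserving part $\bar b_N$.

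For a tuple $\mathbf j=(j_\omega)$, let $E_{\mathbf j}$ be the span of the epimorphisms $\phi\in E_1$ with $\ell_\omega(\ker\phi\cap\Sigma)=j_\omega$ for all $\omega$. It is stable under $\Gamma_G$ and under the projections $\rho_N$. The next lemma expresses deflation in terms of automorphisms.

\begin{lem}\label{lem:key}
Let $N$ be a $\Phi$-free atom of $G$ of type $\omega$, and put $j=j_\omega$. There is a real number $\kappa\neq0$ such that on $E_{\mathbf j}$
\[
\bar b_N=\kappa\,\rho_N\bigl(y_\omega(j)-J_N\bigr).
\]
\end{lem}
\begin{proof}
Note that $\rho_NJ_N=\rho_Nc_G-c_{G/N}\rho_N$. Take an epimorphism $\phi\in E_{\mathbf j}$ and put $D=\ker\phi\cap\Sigma$, which is $\Phi$-free. If $N\leq D$, then Lemma~\ref{lem:deflation} gives
\begin{equation}\label{eq:inside}
\bar b_N\phi=m_{G,N}\,\phi.
\end{equation}
If $N\not\leq D$, the subgroups $Y$ in that lemma are complements of $N$. The degree is preserved if and only if $(Y\cap\Sigma)D=\Sigma$, that is, $YD=G$. This condition implies $\phi(Y)=H$. It also implies that $Y$ is maximal. Indeed, $D$ centralizes $N$, so any subgroup containing $Y$ meets $N$ in a normal subgroup of $G$. Hence
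\begin{equation}\label{eq:outside}
\bar b_N\phi=-\frac1{|N|}\partial\phi,\qquad\text{where }\partial\phi=\sum_Y\phi_{Y,N}
\end{equation}
and the sum is over the complements $Y$ of $N$ with $YD=G$.

First let $\omega$ be non-abelian. By Lemma~\ref{lem:descent}(2), $\rho_NJ_N=\rho_N\sum_Lt_{N,L}$. For a compatible $\theta:N\to L$, the map $\phi\tau_\theta$ kills $N$ precisely when $L\leq D$. So if $N\leq D$, then $\rho_NJ_N\phi=(j-1)\phi$. Suppose that $N\not\leq D$. If $L\leq D$ and $Y$ is the fixed subgroup of $\tau_\theta$, then $Y$ occurs in \eqref{eq:outside} and $\phi\tau_\theta=\phi_{Y,N}$. The pair $(L,\theta)$ is determined by $Y$, since $Y$ contains all atoms except $N$ and $L$, and $Y\cap NL$ is the graph of $\theta$. Conversely, let $Y$ occur in \eqref{eq:outside}. Some atom $L\leq D$ is not contained in $Y$, so $YL=G$. The group $Y\cap L$ is normalized by $Y$ and $N$, so it is trivial. Hence $Y\cap NL$ is the graph of an isomorphism $\theta:N\to L$ commuting with conjugation by $Y$. Then $\theta$ is compatible and $Y$ is the fixed subgroup of $\tau_\theta$. Therefore $\rho_NJ_N\phi=\partial\phi/a_\omega$. By \eqref{eq:critical}, \eqref{eq:inside} and \eqref{eq:outside}, the lemma holds with $\kappa=a_\omega/|N|$.

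Now let $\omega$ be abelian, and fix an equivariant isomorphism $\nu:W\to N$. The map $\phi\tau_{\iota,z}$ kills $N$ if and only if
\begin{equation}\label{eq:kills}
\iota\circ(z\nu)+\nu\in\Hom_G(W,D).
\end{equation}
Suppose that $N\not\leq D$. Then \eqref{eq:kills} forces $z\nu\neq0$. So each term of $c_G$ that satisfies it has a unique representative $(\iota,z)$ with $z\nu=-1$. For this representative, $\iota=\nu+\sigma$ with $\sigma\in\Hom_G(W,D)$ and $z\sigma\neq0$, and $\phi\tau_{\iota,z}=\phi\tau_{\nu,z}=\phi_{Y,N}$, where $Y=z^{-1}(0)$. Given $z$, there are $q^j-q^{j-1}$ choices of $\sigma$ if $YD=G$, and none otherwise. Thus
\[
\rho_NJ_N\phi=\frac{q^j}{|Z^1(G,W)|}\,\partial\phi=\frac{y_\omega(j)}{|N|}\,\partial\phi.
\]
Suppose that $N\leq D$. If $\iota(W)\not\leq D$, then \eqref{eq:kills} says that $z\nu=0$. By Lemma~\ref{lem:descent}(3), these terms of $\rho_Nc_G\phi$ cancel the terms of $c_{G/N}\phi$ that come from atoms outside $D/N$. Each atom of type $\omega$ in $D$ contributes $\phi$ to the first sum, and each one in $D/N$ contributes $\phi$ to the second. Hence $\rho_NJ_N\phi=q^{j-1}\phi$. The proper supplements of $N$ are its complements, and they are maximal, so
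\[
m_{G,N}=1-\frac{|Z^1(G,W)|}{q|W|}=1-\frac{q^{j-1}}{y_\omega(j)}.
\]
Comparing with \eqref{eq:inside} and \eqref{eq:outside}, we see that the lemma holds with $\kappa=1/y_\omega(j)$.
\end{proof}

Let $Z\subseteq\overline E$ be the common kernel of the operators $\bar b_N$, where $N$ runs over all atoms.

\begin{lem}\label{lem:primitive}
The space $Z$ is a $\Lambda$-submodule annihilated by $\mathfrak a$. No Jordan--H\"older factor of $\overline E/Z$ is annihilated by $\mathfrak a$.
\end{lem}
\begin{proof}
Clearly $Z$ is stable under $\Aut(G)$. Let $1\neq N'\leq\Sigma$ be normal and choose an atom $N\leq N'$. Then $b_{N'}=\infl_Nb_{N'/N}\defl_N$. If we filter $\C\E(G/N,H)$ by $|\phi(\Sigma/N)|$, none of the three factors raises the degree, and $\infl_N$ is injective and preserves it. Hence $\bar b_{N'}$ vanishes on $\ker\bar b_N$. This proves the first statement.

By Corollary~\ref{cor:Frattini} and Lemma~\ref{lem:key}, the decomposition $\overline E=E_0\oplus\bigoplus_{\mathbf j}E_{\mathbf j}$ is preserved by the subalgebra generated by $\Gamma_G$ and the $b_N$ for atoms $N$. In particular $Z=\bigoplus_{\mathbf j}(Z\cap E_{\mathbf j})$. It suffices to find, for each summand of $\overline E/Z$, an element of this subalgebra that lies in $\mathfrak a$ and acts invertibly on that summand. For $E_0$ we take $e_G-f$. For $E_{\mathbf j}$ we take
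\[
\sum_N\kappa_N^{-1}(y_N-J_N)\,b_N,
\]
where $N$ runs over the $\Phi$-free atoms, $y_N=y_\omega(j_\omega)$ for the type $\omega$ of $N$, and $\kappa_N$ is the constant in Lemma~\ref{lem:key}. On $E_{\mathbf j}$ this element acts as $\sum_N(y_N-J_N)\rho_N(y_N-J_N)$. This is a sum of positive semidefinite operators, and its kernel is $Z\cap E_{\mathbf j}$. Therefore it is invertible on the quotient.
\end{proof}

We can now prove the main result. For $M\trianglelefteq G$, let $\Aut(G)_M$ be its stabilizer. If $G/M\cong H$, we fix an isomorphism and let $\Aut(G)_M$ act on $V$ through $\Out(H)$.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be finite groups. Let $U$ and $V$ be irreducible representations of $\Out(G)$ and $\Out(H)$, respectively. Then
\begin{align*}
[\Delta_{H,V}:S_{G,U}]&=\sum_M\dim\Hom_{\Aut(G)_M}\bigl(U[M\cap\Soc(G)],V\bigr)\\
&=\sum_M\frac1{|\Aut(G)_M|}\sum_{\alpha\in\Aut(G)_M}\chi_U\bigl(\alpha\,\eta_{M\cap\Soc(G)}\bigr)\overline{\chi_V(\alpha)},
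\end{align*}
where $M$ runs over representatives of the $\Aut(G)$-orbits of normal subgroups such that $G/M\cong H$ and $M\cap\Phi(G)=1$.
\end{thm}
\begin{proof}
All the operators above commute with $\Out(H)$, and tensoring with $V$ is exact. By Corollary~\ref{cor:socle} and Lemma~\ref{lem:primitive}, the multiplicity equals
\[
\dim\Hom_{\Aut(G)}(U,Z\otimes_{\Out(H)}V).
\]
Sorting epimorphisms by their kernels gives $E_1\otimes_{\Out(H)}V=\bigoplus_MV_M$. This sum is over all normal subgroups $M$ as in the statement, and $V_M\cong V$ as $\Aut(G)_M$-modules. By Frobenius reciprocity, a homomorphism from $U$ to the sum is the same as a choice of an $\Aut(G)_M$-map $F_M:U\to V_M$ for one $M$ in each orbit.

Put $D=M\cap\Sigma$. By Lemma~\ref{lem:key}, the image of the homomorphism lies in $Z\otimes_{\Out(H)}V$ if and only if
\[
F_M\circ(y(N,D)-J_N)=0
\]
for every $M$ and every atom $N\leq D$. The constructions of Section~\ref{sec:branching} are natural under $\Aut(G)$, so it is enough to impose this on orbit representatives, and $U[D]$ is stable under $\Aut(G)_M$. We also have $F_M\circ(1-\epsilon_D)=0$, because $A_D$ acts trivially on $V_M$. The operators $y(N,D)-J_N$ and $1-\epsilon_D$ are self-adjoint, so their images span the orthogonal complement of $U[D]$. Thus the admissible maps $F_M$ correspond to the elements of $\Hom_{\Aut(G)_M}(U[D],V)$. The second formula follows from Remark~\ref{rem:idempotent}.
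\end{proof}

Let $X$ be a finite group. Index rows and columns by the pairs $(H,V)$, where $H$ is a subquotient of $X$ up to isomorphism, and order them by $|H|$. Let $\mathbf D$ be the matrix of the numbers $d(H,V;G,U)$ given by Theorem~\ref{thm:main}. It is upper unitriangular. Let $\boldsymbol\delta$ be the column vector of the numbers \eqref{eq:dimstandard}. Evaluating composition series at $X$ and using the reciprocity recalled in Section 2.1, we obtain the description we were looking for.

\begin{cor}\label{cor:Cartan}
The dimension of $S_{H,V}(X)$ is the $(H,V)$ entry of
\[
\mathbf D^{-1}\boldsymbol\delta=\sum_{r\geq0}(I-\mathbf D)^r\boldsymbol\delta.
\]
The simple $B(X,X)$-modules are indexed by the set $\Omega$ of pairs for which this entry is not zero. The Cartan matrix of $B(X,X)$ is the $\Omega\times\Omega$ submatrix of $\mathbf D^{T}\mathbf D$.
\end{cor}

\begin{example}
Let $H=1$, so that $\Delta_H$ is the Burnside functor. Then $M=G$, so we need $\Phi(G)=1$ and $U$ trivial. On the trivial module, $J_N$ acts as $q^{j-1}$ in the abelian case and as $j-1$ otherwise, where $j=\ell_\omega(\Sigma)$. This equals $y_\omega(j)$ precisely when $m_{G,N}=0$. So the multiplicity is $1$ if $m_{G,N}=0$ for every atom $N$, and $0$ otherwise. This recovers Bouc's theorem \cite{Bouc96} that the factors of the Burnside functor are indexed by the $B$-groups.
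\end{example}

\begin{example}
Let $H=C_2$ and $G=C_2\times S_3$. Both atoms satisfy $y_\omega(1)=1$ and $J_N=\epsilon_N$, so $U[D]=U^{A_D}$. There are two orbits of kernels. One consists of $\Sigma$, and the other consists of two copies of $S_3$, which are exchanged by $\Out(G)\cong C_2$. Hence $S_{G,U}$ occurs in $\Delta_{C_2,\C}$ twice if $U$ is trivial and once otherwise. These factors exhaust the three dimensional space $\C\E(G,C_2)$, in agreement with \cite{BoucSimple}.
\end{example}

\section{\label{sec:gldim}The global dimension}

We begin with elementary abelian groups, where the branching rule becomes a rule for Young diagrams. For $\lambda\vdash k$, let $U^\lambda$ be the unipotent representation of $\GL_k(p)$, labeled so that $U^{[k]}$ is trivial. The \emph{content} of a box is its column number minus its row number.

\begin{lem}\label{lem:Young}
Let $G=C_p^k$ and $H=C_p^l$ with $l<k$. If exactly one of $U$ and $V$ is unipotent, then $d(H,V;G,U)=0$. If $U=U^\lambda$ and $V=U^\mu$, then $d(H,V;G,U)=1$ when $\lambda$ is obtained from $\mu$ by adding boxes to one row, the last of them having content $1-l$. Otherwise it is $0$.
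\end{lem}
\begin{proof}
There is one orbit of kernels $M$, and the multiplicity is that of $V$ in $U[M]$. The functor $U\mapsto U^{A_N}$ is Harish-Chandra restriction followed by taking $\GL_1(p)$-invariants. It sends $U^\lambda$ to the sum of the representations obtained by removing one box. It sends the other irreducible representations to modules with no unipotent constituent.

Consider the elements $J_1,\ldots,J_k$ attached to a complete flag, numbered by the rank of the quotient. On the vectors fixed by the Borel subgroup we have $J_1=1$, and $J_{i+1}=p^{-1}T_iJ_iT_i$ by Lemma~\ref{lem:Hecke}. So they are the usual Jucys--Murphy elements of the Iwahori--Hecke algebra, and removing a box of content $c$ gives the eigenvalue $p^c$ \cite[Chapter 3]{Mathas}. Here $y_\omega(j)=p^{j+1-k}$. By Proposition~\ref{prop:branching}, we must remove boxes of contents $1-l,-l,\ldots,2-k$ in this order. Such boxes are necessarily consecutive in one row.
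\end{proof}

\begin{prop}
If $X=C_p^n$ with $n\geq1$, then $\gd B(X,X)=2n-2$.
\end{prop}
\begin{proof}
Every subquotient of $X$ is isomorphic to a quotient, and $\pi_*\pi^*=1$ for an epimorphism $\pi$. So $B(X,X)$ is Morita equivalent to the algebra $A$ of the groups $C_p^k$ with $k\leq n$. By Lemma~\ref{lem:Young}, $\mathbf D$ has no non-zero entry from rank $0$ to rank $1$. Hence a chain of pairs linked by non-zero off-diagonal entries of $\mathbf D$ has at most $n-1$ steps. Induction along such chains, using standard filtrations of projective modules, gives $\pd\Delta_{H,V}\leq n-1$. Induction in the other direction gives $\pd S_{H,V}\leq2n-2$.

Put $\lambda_1=\varnothing$ and $\lambda_i=[2,1^{i-2}]$ for $2\leq i\leq n$. Denote the corresponding simple, standard and projective modules by $S_i$, $\Delta_i$ and $P_i$. By Lemma~\ref{lem:Young}, the only non-zero off-diagonal entries in these rows and columns of $\mathbf D$ are the entries $(\lambda_i,\lambda_{i+1})$, which equal $1$. So we have exact sequences
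\[
0\to\Delta_{i-1}\to P_i\to\Delta_i\to0,\qquad0\to S_{i+1}\to\Delta_i\to S_i\to0,
\]
where $\Delta_0=S_{n+1}=0$. We now shift dimensions as in \cite{Stein}. The first family gives $\pd\Delta_i\leq i-1$ and
\[
\Ext^{n-1}(S_n,S_1)=\Ext^{n-1}(\Delta_n,S_1)\cong\Hom(\Delta_1,S_1)\cong\C.
\]
The second family then gives $\Ext^m(S_{i+1},S_1)\cong\Ext^{m+1}(S_i,S_1)$ for $i<n$ and $m\geq n-1$. Therefore $\Ext^{2n-2}(S_1,S_1)\cong\C$.
\end{proof}

For an arbitrary group we have the following criterion. Its proof uses only reciprocity, and Corollary~\ref{cor:Cartan} turns condition (4) into a computation with characters.

\begin{prop}\label{prop:criterion}
For a finite group $X$, the following are equivalent.
\begin{enumerate}
\item $B(X,X)$ is quasi-hereditary.
\item $B(X,X)$ has finite global dimension.
\item The Cartan determinant of $B(X,X)$ is $1$.
\item $\Delta_{H,V}(X)=0$ whenever $S_{H,V}(X)=0$.
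\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathbf D_1$ be the $\Omega\times\Omega$ block of $\mathbf D$, and let $\mathbf D_2$ be the block with columns in $\Omega$ and rows outside $\Omega$. Condition (4) says that $\mathbf D_2=0$. The Cartan matrix is $\mathbf D_1^T\mathbf D_1+\mathbf D_2^T\mathbf D_2$, and $\mathbf D_1$ is unitriangular. So the Cartan determinant is $\det(I+\mathbf Y^T\mathbf Y)$, where $\mathbf Y=\mathbf D_2\mathbf D_1^{-1}$. This number is at least $1$, with equality precisely when $\mathbf D_2=0$. Thus (3) and (4) are equivalent.

It is standard that (1) implies (2), and that (2) forces the Cartan determinant to be $\pm1$ \cite{Eilenberg}. Finally, assume (4). The projective cover of a simple functor indexed in $\Omega$ is filtered by its own standard functor, on top, and standard functors of smaller groups, all indexed in $\Omega$. The radical of each of these standard functors involves only larger groups than its own. Evaluating at $X$ gives a highest weight structure on the $B(X,X)$-modules, so (1) holds.
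\end{proof}

\begin{cor}
Let $p$ be a prime and let $X$ be a Sylow $p$-subgroup of the symmetric group on $p^4$ points. Then $B(X,X)$ has infinite global dimension.
\end{cor}
\begin{proof}
Every $g\in X$ is conjugate to $g^{1+p}$. This follows by induction along the iterated wreath product. Indeed, the statement passes to the base group of $P\wr C_p$. The class of an element $g$ outside the base group is determined by its image in $C_p$ and by the $P$-class of a coordinate of $g^p$.

Consider the biset functor of complex class functions on $p$-groups. The map sending $\chi$ to $g\mapsto\chi(g^{1+p})$ is an endomorphism of this functor, since on characters it is given by a Galois automorphism. Let $F$ be its image after subtracting the identity. Then $F$ vanishes on $X$ and on the groups of order at most $p$, but not on $H=C_{p^2}$. So $F$ has a factor $S_{H,V}$ for some $V$, and $S_{H,V}(X)=0$.

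On the other hand, let $M=\mathbb Z/p^4\mathbb Z$ and $Y=M\rtimes\langle1+p^2\rangle$. The affine action on $M$ embeds $Y$ in $X$. The quotient $Y/M\cong H$ embeds in the abelian group $\Aut(M)$, so $N_X(Y)\cap N_X(M)$ acts trivially on it. By \eqref{eq:dimstandard} we have $\Delta_{H,V}(X)\neq0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
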